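# Exact polytropes of every admissible mass and radius in non-conservative unimodular gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Without energy-momentum conservation, the trace-free Einstein equations allow a perfect fluid metric to be reinterpreted as a polytrope. We determine all regular static polytropic spheres with a Schwarzschild exterior in this theory. Every density profile supports exactly one star, and the mass increases strictly with the profile. For every polytropic equation of state this gives the exact mass-radius region of causal stars. There is no Buchdahl limit and no maximum mass, and the smallest possible gap $R-2M$ is of order $1/R$ at large radius. Every point of the region is realised by an exact solution made of finitely many layers of elementary functions, with continuous, strictly decreasing density and no surface shell. We also show that the previously proposed Finch-Skea and Vaidya-Tikekar polytropes cannot be matched to the Schwarzschild metric without a shell.

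## I. Introduction

White dwarfs and neutron stars are often modelled by the polytropic equation of state (EoS)

$$p=\gamma\rho^{\Gamma},\qquad \Gamma=1+\frac1n,\qquad \gamma,n>0. \tag{1}$$

In general relativity (GR) such stars are found numerically [1]. The trace-free, or unimodular, Einstein equations [2] leave more room when conservation of energy-momentum is not imposed [3], because the metric then fixes the source only up to a multiple of $g_{ab}$ (see for example [4]). Hansraj *et al.* [5] used this freedom to generate exact polytropes. They read off $\rho+p$ from a known perfect fluid metric and separate $\rho$ from $p$ by means of (1). Their examples are based on the Finch-Skea and Vaidya-Tikekar metrics. That construction leaves open which seeds describe an isolated star, and which masses and radii can occur.

Some evidence on the second question exists. Astorga-Moreno *et al.* [6] found numerically that constant density stars with a particular non-conservation law can pass Buchdahl's limit $2M/R<8/9$ [7] and approach the compactness of a black hole. Maier [8] found numerical violations of the limit for an interacting vacuum. In GR, Bondi [9] showed that negative densities remove the limit, and Arrechea *et al.* [10] gave two-layer examples in which the density jumps upwards. These works treat particular models and do not determine the attainable region for a polytrope.

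Here we answer both questions. We set $8\pi G=c=1$ and measure $M$ as a length, so that the exterior metric function is $1-2M/r$. The sound speed of (1) does not exceed that of light precisely when

$$\rho+p\le h_*:=\Big(1+\frac1\Gamma\Big)(\gamma\Gamma)^{-n}. \tag{2}$$

Let $\mathcal C(k)$ be the compactness $2M/R$ of the star with constant $\rho+p=k/R^2$. We prove that this star exists and is unique for every $k\ge0$. Our main result is the following.

*For any $\gamma,n>0$, a regular causal polytrope of mass $M$ and radius $R$, with Schwarzschild exterior and no surface shell, exists if and only if*

$$0<\frac{2M}{R}<\mathcal C(h_*R^2). \tag{3}$$

*Every such pair $(M,R)$ is realised by a metric that is elementary on each of finitely many layers and has continuous, strictly decreasing density. The function $\mathcal C$ increases continuously from $0$ to $1$, and for $k>0$ it satisfies*

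$$\frac{4k}{\pi^2}-1<\frac{\mathcal C(k)^2}{4\,[1-\mathcal C(k)]}<\frac{2k}{3}. \tag{4}$$

The individual layers are known geometries. They belong to the generalisation of Buchdahl's gaseous model [11] studied by Rosquist [12]. What is new, to our knowledge, is the existence, uniqueness and ordering of stars for all profiles, the region (3) with the bounds (4), and the fact that chains of these layers fill the region.

Section II recalls the theory. Section III gives the structure equations and the junction condition. Section IV treats arbitrary density profiles and shows that (3) is necessary. Section V constructs the exact solutions and shows that it is sufficient. Section VI concludes.

## II. Trace-free Einstein gravity

The field equations are

$$R_{ab}-\tfrac14Rg_{ab}=T_{ab}-\tfrac14Tg_{ab},\qquad T_{ab}=(\rho+p)u_au_b+pg_{ab}. \tag{5}$$

They say that $G_{ab}+\Lambda g_{ab}=T_{ab}$ for some function $\Lambda$. The Bianchi identity then gives $\nabla^bT_{ab}=\partial_a\Lambda$, so conservation would make $\Lambda$ constant. As in [5], we do not impose it. The fluid enters (5) only through

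$$h:=\rho+p .$$

## III. Field equations

### A. Spherically symmetric field equations

For the metric

$$ds^2=-e^{2\nu}dt^2+e^{2\lambda}dr^2+r^2d\Omega^2,\qquad Z:=e^{-2\lambda},$$

the two independent equations are [5]

$$r^2(\nu''+\nu'^2-\nu'\lambda')-r(\nu'+\lambda')+e^{2\lambda}-1=0,\qquad \frac2r(\nu'+\lambda')=he^{2\lambda}.$$

Introduce

$$s=\sqrt Z,\qquad B=rs\nu',\qquad A=s+B.$$

The square of $A$ is the parameter of Bondi's parabolas [9]. The equations become

$$rsA'=A^2-2B^2-1,\qquad rss'=sB-\tfrac12r^2h. \tag{6}$$

We also need the effective pressure $\Pi=G^r{}_r=p-\Lambda$, given by

$$r^2\Pi=Z(1+2r\nu')-1=A^2-B^2-1. \tag{7}$$

Differentiating (7) and using the second equation in (6) gives $rs(r^2\Pi)'=2s(rsA'+B^2)-r^2hB$. The first equation in (6) is therefore equivalent to $\Pi'=-h\nu'$, and the whole system is equivalent to

$$[r(1-Z)]'=r^2(h-\Pi),\qquad \nu'=\frac{1-Z+r^2\Pi}{2rZ},\qquad \Pi'=-h\nu'. \tag{8}$$

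These are the Tolman-Oppenheimer-Volkoff equations for pressure $\Pi$ and density $h-\Pi$. They are invariant under the scaling

$$(r,h,\Pi)\mapsto(Lr,\,h/L^2,\,\Pi/L^2), \tag{9}$$

which preserves compactness.

### B. Matching with the vacuum exterior

Continuity of the first and second fundamental forms at $r=R$ [13] means continuity of $\nu$, $Z$ and $\nu'$. For a Schwarzschild exterior, the first two conditions normalise $t$ and define $M$ through

$$e^{2\nu(R)}=Z(R)=1-\frac{2M}{R}.$$

By (7), the third condition is

$$\Pi(R)=0. \tag{10}$$

Since $\Pi=p-\Lambda$, this differs from the condition $p(R)=0$ used in [5]. A polytrope has $h=0$ where its pressure vanishes, and (8) then gives $\Pi=-[r(1-Z)]'/r^2$. With $x=Cr^2$, the two seeds of [5] give at such a surface

$$Z=\frac1{1+x}:\quad \Pi=-\frac{C(3+x)}{(1+x)^2},\qquad\qquad Z=\frac{1+ax}{1+2ax}:\quad \Pi=-\frac{Ca(3+2ax)}{(1+2ax)^2}.$$

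Neither expression vanishes in a regular interior with $C>0$ and $a\ne0$. Whatever the integration constants, these polytropes need either a surface shell or an exterior cosmological constant $\Lambda=-\Pi(R)\neq0$.

### C. Physical conditions and polytropes

A *profile* is a bounded measurable function $h\ge0$ on $[0,R]$. Profiles that agree almost everywhere are identified, and (8) is read in integral form if $h$ is discontinuous. A solution is *regular* if $Z$ and $\Pi$ are continuous up to the centre, $Z>0$ and $Z(0)=1$. A *star* is a regular solution on $[0,R]$ that satisfies (10).

A *polytrope* is a star with $h=\rho+\gamma\rho^\Gamma$, where $\rho\ge0$ is continuous, is not identically zero and vanishes at $R$. The map $\rho\mapsto\rho+\gamma\rho^\Gamma$ is an increasing bijection of $[0,\infty)$, so $h$ determines $\rho$ and $p$. The polytrope is *causal* if $dp/d\rho=\gamma\Gamma\rho^{1/n}\le1$, which is condition (2).

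## IV. The star with a given density profile

In this section $h_*$ is any positive upper bound for $h$, and $\Pi_c=\Pi(0)$.

### A. Interior bounds

For a regular solution put $D=3(1-Z)+r^2\Pi$. From (8),

$$(rD)'+\frac{rh}{2Z}\,(rD)=r^2h\Big(2+\frac1Z\Big). \tag{11}$$

Since $rD$ vanishes at the centre, $D\ge0$. If $h>0$ near the centre, then $D>0$ for all $r>0$. In terms of $D$,

$$\nu'=\frac{D+2r^2\Pi}{6rZ}. \tag{12}$$

It follows that $\Pi'\le-rh\Pi/(3Z)$, so $\Pi\exp\int_0^r th/(3Z)\,dt$ is non-increasing.

Thus $\Pi(r_1)\ge0$ implies $\Pi\ge0$ on $[0,r_1]$, and then $\nu'\ge0$ and $\Pi'\le0$ there. This applies to every star, and $D(R)\ge0$ shows that $M\ge0$. The remaining bounds of this subsection hold on any such interval $[0,r_1]$.

Let $g=s\nu'=B/r$. Equations (6) give

$$sg'=\frac{Z-1}{r^2}-g^2+\frac h2 .$$

The inequality $D\ge0$ says that $(Z-1)/r^2\le\Pi/3$. Hence $E=g^2-\Pi/3$ satisfies

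$$E'=2\nu'\Big[\frac{Z-1}{r^2}-g^2+\frac{2h}3\Big]\le2\nu'\Big[\frac{2h_*}3-E\Big].$$

So $e^{2\nu}(E-2h_*/3)$ is non-increasing. It is negative at the centre, where $g=0$, and therefore

$$g^2<\tfrac13(\Pi+2h_*). \tag{13}$$

By (7) we have $A^2=1+r^2g^2+r^2\Pi$ and $0\le B\le A$, so that

$$s=\frac{1+r^2\Pi}{A+B}\ge\frac{1+r^2\Pi}{2A}.$$

Together with (13) and $D\ge0$, this gives

$$\frac1{4+8r^2(\Pi_c+h_*)}\le Z\le1+\frac{r^2\Pi_c}3 . \tag{14}$$

No horizon can form, and a regular solution can be continued as long as $\Pi\ge0$.

Where $\Pi\ge h_*$, the same estimates give $g^2\le\Pi$, $A^2\le2(1+r^2\Pi)$ and $s>1/3$. There $\nu'\le3\sqrt\Pi$ and $(\sqrt\Pi)'\ge-3h_*/2$. Consequently

$$\sqrt{\Pi_c}>\sqrt{h_*}+\tfrac32h_*R\quad\Longrightarrow\quad\Pi>h_*\ \text{ on }[0,R]. \tag{15}$$

Finally, (7) and $D\ge0$ imply

$$A^2+1\ge2+r^2\Pi\ge2s^2. \tag{16}$$

### B. Existence

The centre is handled in the usual way (compare [14], where the EoS or the density is prescribed). Writing $1-Z=r^2W$, the system (8) becomes

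$$W(r)=\frac1{r^3}\int_0^rt^2(h-\Pi)\,dt,\qquad \Pi(r)=\Pi_c-\int_0^r\frac{t\,h\,(W+\Pi)}{2(1-t^2W)}\,dt .$$

On a short interval $[0,\delta]$ this is a contraction for $\Pi$ in the supremum norm, with constant $O(\delta^2)$, uniformly for bounded $h$ and $\Pi_c$. Away from the centre (8) is a regular system. There is therefore a unique regular solution for each $\Pi_c$. On compact intervals of existence it depends continuously on $\Pi_c$, and on $h$ under bounded almost everywhere convergence.

Let $\mathcal S$ be the set of $\Pi_c$ for which the solution exists on $[0,R]$ with $\Pi>0$. This is an open subset of $(0,\infty)$, and it is non-empty by (15).

The solution with $\Pi_c=\inf\mathcal S$ has $\Pi\ge0$ by continuous dependence, so it extends to $R$ by (14). If $\Pi(R)$ were positive, then $\inf\mathcal S$ would belong to $\mathcal S$, which is impossible for an open set. Hence $\Pi(R)=0$, and *every profile supports a star*.

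### C. Uniqueness and ordering of masses

Take two stars on $[0,R]$ with $h_1\le h_2$, and suppose that $M_1\ge M_2$. We show that they coincide. Put

$$U=A_1-A_2,\qquad V=r(s_2-s_1).$$

At the surface, (7) and (10) give $A=(s+1/s)/2$, with $s\le1$. Thus $U(R)\ge0$ and $V(R)\ge0$.

The first equation in (6) reads $rA'=4A-2s-(A^2+1)/s$. At each radius let $i$ label the star with the larger $s$, and let $j$ label the other. Subtracting the equations of the two stars gives

$$U'=\frac\alpha r\,U-\frac{\mu}{r^2}\,V,\qquad V'=-U-\sigma+\eta V, \tag{17}$$

where

$$\alpha=4-\frac{A_1+A_2}{s_j},\qquad \mu=\frac{A_i^2+1}{s_1s_2}-2,\qquad \sigma=\frac{r^2(h_2-h_1)}{2s_1},\qquad \eta=\frac{rh_2}{2s_1s_2}.$$

These four functions are bounded. We have $\sigma\ge0$ by assumption and $\mu\ge0$ by (16).

In the inward variable $R-r$, the linear system (17) has non-negative off-diagonal coefficients and a non-negative source. It therefore preserves the quadrant $U,V\ge0$, and both functions are non-negative on $(0,R]$. On the other hand, $V(0)=0$ and

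$$\big(Ve^{-\int_0^r\eta}\big)'=-(U+\sigma)\,e^{-\int_0^r\eta}\le0 .$$

This forces $V=0$, and then $U=\sigma=0$. The profiles and the metrics are equal, as claimed. We have proved:

*Each profile supports exactly one star. If $h_1\le h_2$ and $h_1\ne h_2$, then $M_1<M_2$.*

In particular, comparison with flat space gives $M>0$ unless $h=0$. Polytropes of a given EoS are thus in one-to-one correspondence with their density profiles.

The mass and $\Pi_c$ also depend continuously on the profile. Indeed, suppose a uniformly bounded sequence of profiles converges almost everywhere. The central values of the corresponding stars are bounded by (15). By continuous dependence and (14), any limit point of these values gives a star for the limiting profile, and that star is unique.

### D. The limiting compactness

By (9), the compactness of the star with $h\equiv k/R^2$ depends only on $k$. This defines $\mathcal C(k)$. By the previous subsection it is continuous and strictly increasing, with $\mathcal C(0)=0$.

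The profile of a causal polytrope lies between $0$ and $h_*$ and equals neither constant. The ordering of masses then shows that (3) is necessary.

At the surface of any star,

$$R^2g^2=\frac{(M/R)^2}{1-2M/R}.$$

Applying (13) with $\Pi(R)=0$ to the constant profile proves the upper bound in (4). The lower bound is proved in Section V B.

## V. Exact layered polytropes

### A. Linear form of the field equations

Following the approach of [11, 12], write the metric as

$$ds^2=-F\,dt^2+\frac{dw^2}F+r(w)^2d\Omega^2,\qquad S:=rF.$$

Here $F=e^{2\nu}$ and $Z=F\dot r^2$, with a dot denoting $d/dw$. We have $\dot r=se^{-\nu}$ and $\dot S=(A+B)e^\nu$, so (6) and (7) give

$$\ddot r=-\frac{rh}{2F},\qquad \ddot S=r\Big(2\Pi+\frac h2\Big),\qquad \dot r\dot S=1+r^2\Pi. \tag{18}$$

Conversely, let $\Pi$ be a function of $F$ and put $h=-2F\,d\Pi/dF$. The first two equations in (18) then make $\dot r\dot S-r^2\Pi$ constant, so the third need only be imposed at the centre. Wherever $F>0$ and $\dot r>0$, the result solves (8).

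Now choose

$$h=aF-bF^2,\qquad \Pi=P-\tfrac12aF+\tfrac14bF^2, \tag{19}$$

with positive constants $a,b,P$. The equations become linear:

$$\ddot r=-\tfrac12(ar-bS),\qquad \ddot S=2Pr-\tfrac12aS. \tag{20}$$

Their normal modes are $\xi_\pm=\sqrt{2P}\,r\pm\sqrt{b/2}\,S$. With data given at $w_0$,

$$\xi_\pm(w)=\xi_\pm(w_0)\cos\omega_\pm(w-w_0)+\dot\xi_\pm(w_0)\,\frac{\sin\omega_\pm(w-w_0)}{\omega_\pm},\qquad \omega_\pm^2=\frac a2\mp\sqrt{bP}. \tag{21}$$

The mode $\xi_+$ is linear or hyperbolic when $\omega_+^2\le0$.

### B. The Buchdahl seed metric

A single layer with $P=a^2/(4b)$ gives Buchdahl's solution [11]. For $\beta=M/R\in(0,\tfrac12)$ set

$$\epsilon=\frac\beta{1-\beta},\qquad \omega=\frac{\pi(1-\beta)}{(1-2\beta)R},\qquad u=\omega w\in[0,\pi].$$

Then

$$r=\frac R\pi(u+\epsilon\sin u),\qquad F=(1-2\beta)f,\qquad f=\frac{u-\epsilon\sin u}{u+\epsilon\sin u},\qquad h=\frac{\pi^2(1-\beta)^2}{(1-2\beta)R^2}\,f(1-f). \tag{22}$$

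Substitution verifies (20) with $a=\omega^2$ and $b=\omega^2/(1-2\beta)$, and shows that $\dot r\dot S=1$ at $u=0$. Since $\epsilon<1$, we have $\dot r>0$ and $0<f\le1$. At $u=\pi$ we find $r=R$, $F=Z=1-2\beta$ and $h=\Pi=0$. So (22) is a star for every $\beta<1/2$.

Because $f(1-f)\le1/4$, its profile lies below the constant $k/R^2$, where

$$k=\frac{\pi^2(1-\beta)^2}{4(1-2\beta)}=\frac{\pi^2}4\Big(1+\frac{\beta^2}{1-2\beta}\Big).$$

The ordering of masses gives $\mathcal C(k)>2\beta$. This is the lower bound in (4) for $k>\pi^2/4$, and for smaller $k$ that bound is trivial. It follows that $\mathcal C(k)\to1$ as $k\to\infty$.

Since $f$ increases from $1-2\beta$ to $1$, the density of (22) decreases outwards exactly when $M/R\le1/4$. In that range $h(0)=2\pi^2\beta(1-\beta)^2/R^2$. The five pulsars considered in [5] have quoted central values of $M/R$ between $0.15$ and $0.24$. For each of them, (22) gives a correctly matched polytrope of any index, which is causal whenever $h(0)\le h_*$. To fill the whole region (3) with decreasing densities we use more layers.

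### C. Stars with several layers

Fix an integer $N\ge1$ and a number $q\in(1,2)$. We temporarily normalise $F(0)=1$ and $h(0)=1$. For $j=0,\dots,N-1$, layer $j$ is the region $q^j\le F\le q^{j+1}$. On it we put $f=F/q^j$, $h_j=[q(2-q)]^j$ and

$$h=\begin{cases}h_j\,f(2-f), & j\le N-2,\\[1ex] h_j\,\dfrac{f(q-f)}{q-1}, & j=N-1.\end{cases} \tag{23}$$

This function of $F$ is continuous and decreases strictly from $1$ to $0$. Define

$$\Pi(F)=\int_F^{q^N}\frac{h(F')}{2F'}\,dF'.$$

Each layer then has the form (19), with $a,b>0$ and

$$P=\Pi+\tfrac12h+\tfrac14bF^2>0. \tag{24}$$

Start from $r=S=0$ and $\dot r=\dot S=1$ at $w=0$. Use (21) on each layer, keeping $r,S,\dot r,\dot S$ continuous at the interfaces. In the first layer $r$ and $S$ are odd analytic functions of $w$, so the centre is regular.

The bounds of Section IV A apply while $F\le q^N$. By (14), $\dot r$ remains positive. By (11) and (12), $\nu'>0$ for $r>0$, so $F$ increases and meets each interface transversally.

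Each layer also has finite width. By (24), the mode

$$\xi_-=r\sqrt{b/2}\,\big(2\sqrt{P/b}-F\big)$$

is positive inside the layer. It oscillates with frequency $\omega_->0$, so the layer ends within an interval of $w$ of length at most $\pi/\omega_-$.

The solution therefore reaches $F=q^N$ at a finite radius, where $h=\Pi=0$. It is a star, and its profile is continuous and strictly decreasing. By transversality, its radius and mass depend continuously on $q$. The functions $r$ and $S$ are twice continuously differentiable, so there are no internal shells.

### D. Matching to a given mass and radius

For $k>0$ consider the reference star with $h\equiv1$ and radius $\sqrt k$. Its compactness is $\mathcal C(k)$. Its central value $\Delta(k):=\Pi_c$ is continuous in $k$ by Section IV C and (9). By (11) and (12), its effective pressure decreases strictly, so $\Delta(k)>0$. With $\nu(0)=0$ we have $\Pi=\Delta(k)-\nu$.

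Let $R_N(k)$ and $M_N(k)$ be the radius and mass of the $N$-layer star with

$$q=e^{2\Delta(k)/N}.$$

For $k$ in a compact subset of $(0,\infty)$, this satisfies $q<2$ once $N$ is large. We claim that, uniformly on such subsets,

$$R_N(k)\to\sqrt k,\qquad \frac{2M_N(k)}{R_N(k)}\to\mathcal C(k)\qquad(N\to\infty). \tag{25}$$

It suffices to prove this along an arbitrary sequence $k_N\to k>0$. A subscript $N$ will refer to the layered star.

First, $q-1=O(1/N)$, so

$$[q(2-q)]^N=[1-(q-1)^2]^N\to1.$$

Thus $h\to1$ uniformly outside the last layer, and $\Pi_N(0)=\int h\,d\nu\to\Delta(k)$. At the inner radius $r_N$ of the last layer, $\Pi_N\le\Delta(k_N)/N\to0$.

Replace the profile by $1$ for $r>r_N$, keeping the same central value. By continuous dependence, these auxiliary solutions converge uniformly on $[0,\sqrt k]$ to the reference star. They agree with the layered stars on $[0,r_N]$, and the reference star has $\Pi>0$ for $r<\sqrt k$. Hence $\liminf r_N\ge\sqrt k$. The layered stars therefore converge to the reference star on $[0,\sqrt k-\delta]$ for every small $\delta>0$.

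It remains to control the outermost part. On the interval

$$\tfrac12\sqrt k\le r\le\min(R_N,2\sqrt k),$$

the bounds (14) are uniform in $N$. At the left endpoint, $D_N$ converges to a positive number. Equation (11) then bounds $D_N$ from below on the whole interval. By (12), $\nu_N'\ge c_0>0$ there for all large $N$, with $c_0$ independent of $N$ and $\delta$.

The remaining rise in potential is

$$\nu_N(R_N)-\nu_N(\sqrt k-\delta)\;\longrightarrow\;\Delta(k)-\nu(\sqrt k-\delta)=O(\delta).$$

So $\limsup\min(R_N,2\sqrt k)\le\sqrt k+O(\delta)$, and letting $\delta\to0$ gives $R_N\to\sqrt k$. The derivative of $r(1-Z_N)$ is uniformly bounded by (8), so the masses converge as well. This proves (25).

Now let $(M,R)$ satisfy (3). Choose $0<k_1<k_2<h_*R^2$ with

$$\mathcal C(k_1)<\frac{2M}R<\mathcal C(k_2).$$

By (25), we can fix $N$ so large that two things hold:

- $R_N(k)^2<h_*R^2$ for all $k\in[k_1,k_2]$;
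- the layered stars at $k_1$ and $k_2$ have compactness below and above $2M/R$, respectively.

By continuity, some $k\in(k_1,k_2)$ gives compactness exactly $2M/R$. Rescale this star to radius $R$ using (9), and rescale $t$ so that $F(R)=1-2M/R$. Its profile now satisfies

$$h\le h(0)=\frac{R_N(k)^2}{R^2}<h_*.$$

Solving $\rho+\gamma\rho^\Gamma=h$ gives a causal polytrope with mass $M$, radius $R$ and continuous, strictly decreasing density. For the quadratic EoS, for instance, $\rho=(\sqrt{1+4\gamma h}-1)/(2\gamma)$. This completes the proof of the main result.

### E. Physical analysis

These stars have $0\le p\le\rho/\Gamma$, so the fluid satisfies the null, weak, strong and dominant energy conditions. The sound speed is strictly below that of light. The adiabatic index is

$$\frac{\rho+p}{p}\frac{dp}{d\rho}=\Gamma\Big(1+\frac p\rho\Big),$$

which exceeds $4/3$ throughout the interior when $n\le3$. The stars therefore meet the local physical conditions imposed in [5], together with the junction condition (10).

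Let $M_{\max}(R)=R\,\mathcal C/2$ be the supremum of the masses at radius $R$, where $\mathcal C=\mathcal C(h_*R^2)$. For $h_*R^2>\pi^2/4$, the bounds (4) become

$$\frac{3\,\mathcal C^2}{8h_*R}<R-2M_{\max}(R)<\frac{\pi^2\,\mathcal C^2R}{16h_*R^2-4\pi^2}. \tag{26}$$

Both sides are of order $1/R$ at large radius, and their ratio tends to $\pi^2/6$. No polytropic EoS has a maximum mass in this theory. Buchdahl's value $8/9$ is exceeded by some causal polytrope at every radius with $h_*R^2\ge25\pi^2/36$.

This is consistent with the theorems of GR, which constrain the effective density $h-\Pi=\rho+\Lambda$ rather than $\rho$. Beyond $2M/R=8/9$ the effective density cannot be non-increasing [7]. Beyond $12\sqrt2-16$ it must be negative somewhere [9, 15]. The function $\Lambda=p-\Pi$ supplies the difference and vanishes at the surface.

## VI. Conclusion

We have described all regular static polytropic spheres with a Schwarzschild exterior in non-conservative unimodular gravity. Once the junction condition is imposed on the effective pressure, each density profile gives one star. The ordering of masses yields the exact region (3), and the solutions (21), (23) realise every point of it for every polytropic index. The EoS enters only through $h_*$. The same conclusions therefore hold for any EoS in which $\rho+p$ increases continuously from zero and causality amounts to an upper bound on it.

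The function $\mathcal C$ is defined by a boundary value problem and estimated by (4); we have no closed formula for it. The number of layers depends on the target mass and radius, and the interface positions are in general roots of transcendental equations. We also make no claim of dynamical stability, since time-dependent perturbations are not determined until a law for $\Lambda$ is supplied. Any such law, provided it keeps the Schwarzschild exterior, selects its causal static polytropes from within the region (3).

## References

1. R. F. Tooper, Astrophys. J. **140**, 434 (1964).
2. G. F. R. Ellis, H. van Elst, J. Murugan and J.-P. Uzan, Class. Quantum Grav. **28**, 225007 (2011).
3. T. Josset, A. Perez and D. Sudarsky, Phys. Rev. Lett. **118**, 021102 (2017).
4. A. Idrissov and H. Quevedo, *Static spherically symmetric solutions in nonconservative unimodular gravity*, arXiv:2609.13628.
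5. S. Hansraj, C. Hansraj, N. Mkhize, A. Errehymy and C. G. Böhmer, *Generating exact polytropes in non-conservative unimodular geometries*, arXiv:2402.07620.
6. J. A. Astorga-Moreno, J. Chagoya, J. C. Flores-Urbina and M. A. García-Aspeitia, *Compact objects in unimodular gravity*, arXiv:1905.11253.
7. H. A. Buchdahl, Phys. Rev. **116**, 1027 (1959).
8. R. Maier, *Buchdahl limit and TOV equations in interacting vacuum scenarios*, arXiv:2604.13011.
9. H. Bondi, Proc. R. Soc. Lond. A **282**, 303 (1964).
10. J. Arrechea, C. Barceló, G. García-Moreno and J. Polo-Gómez, *Beyond Buchdahl's limit: bilayered stars and thin-shell configurations*, arXiv:2411.14018.
11. H. A. Buchdahl, Astrophys. J. **147**, 310 (1967).
12. K. Rosquist, *Hamiltonian approach to relativistic star models*, arXiv:gr-qc/9411047; *Exact relativistic stellar models with liquid surface. I. Generalizing Buchdahl's $n=1$ polytrope*, arXiv:gr-qc/9809055.
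13. W. Israel, Nuovo Cimento B **44**, 1 (1966).
14. A. D. Rendall and B. G. Schmidt, Class. Quantum Grav. **8**, 985 (1991); T. W. Baumgarte and A. D. Rendall, Class. Quantum Grav. **10**, 327 (1993).
15. P. Karageorgis and J. G. Stalker, Class. Quantum Grav. **25**, 195021 (2008).
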